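\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Def}{Def}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{MainThm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{strategy}[thm]{Strategy}
\numberwithin{equation}{section}

\title[The versal base space of the rational $n$-fold point]{The versal base space of the rational $n$-fold point\\ is reduced and Cohen--Macaulay}
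\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The base space of the versal deformation of the $n$ coordinate axes in $\mathbb{A}^n$ is defined by a system of quadrics due to Rim. We prove, for all $n$ and over every field, that these quadrics generate a prime ideal and that the base space is Cohen--Macaulay. The proof identifies its coordinate ring with the ring of sections of the cotangent line bundles on $\Mbar_{0,n}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field and let $n\ge 3$. The \textbf{rational $n$-fold point} is the curve singularity formed by the coordinate axes in $\mathbb{A}^n$, with complete local ring
\[
\kk[[y_1,\dots,y_n]]/(y_iy_j : i\ne j).
\]
Over an algebraically closed field, these singularities and the node are exactly the seminormal curve singularities \cite{Dav}. No others occur on a connected reduced curve of arithmetic genus zero, so their deformation spaces are the local models for moduli of such curves. They also govern the deformations of rational surface singularities with reduced fundamental cycle \cite{dJvS}.

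The equations of the versal base space go back to Rim; see \cite{dJvS,Ste93}. Take variables $x_{ij}$ for $i\ne j$ in $\{1,\dots,n\}$, and let $S_n$ be the subring of $\kk[x_{ij}]$ generated by the differences $x_{ik}-x_{ij}$. It is a polynomial ring in $n(n-2)$ variables. The \textbf{Rim equations} are
\begin{equation}\label{eq:rim}
(x_{ik}-x_{ij})(x_{jk}-x_{ji})=(x_{il}-x_{ij})(x_{jl}-x_{ji})\qquad (i,j,k,l \text{ distinct}).
\end{equation}
We write $I_n\subset S_n$ for their ideal, and we set $A_n=S_n/I_n$ and $B_n=\Spec A_n$. The versal base space is the germ of $B_n$ at the origin.

\begin{example}
For $n=3$ there are no equations. For $n=4$ the six equations are the $2\times 2$ minors of
\[
\begin{pmatrix}
x_{13}-x_{12} & x_{24}-x_{21} & x_{31}-x_{34} & x_{42}-x_{43}\\
x_{14}-x_{12} & x_{23}-x_{21} & x_{32}-x_{34} & x_{41}-x_{43}
\end{pmatrix},
\]
so $B_4$ is the cone over the Segre variety $\PP^1\times\PP^3$.
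\end{example}

The points of $B_n$ are well understood. Polishchuk \cite{Pol} identified $B_n$ with a moduli scheme of pointed genus zero curves with tangent vectors. He also related its torus quotient to the contraction of $\Mbar_{0,n}$ studied by Boggi \cite{Bog}, which is one of Smyth's modular compactifications \cite{Smy}. This leaves the problem of the scheme structure: is $B_n$ reduced, and is it Cohen--Macaulay? We know of no earlier proof of either property for general $n$. Our main result establishes both.

\begin{thm}\label{thm:main}
For every $n\ge3$ and every field $\kk$, the ideal $I_n$ is prime, and $B_n$ is a normal Cohen--Macaulay variety of dimension $2n-3$. The Hilbert series of $A_n$ is
\[
\frac{(1+(n-1)t)^{n-3}}{(1-t)^{2n-3}}.
\]
In characteristic zero, $B_n$ has rational singularities.
\end{thm}

\begin{corollary}\label{cor:curves}
Let $C$ be a connected reduced projective curve over an algebraically closed field.
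\begin{enumerate}
\item If $C$ is seminormal, then its versal deformation ring is a normal Cohen--Macaulay domain. This applies in particular when $C$ has arithmetic genus zero.
\item If $C$ has arithmetic genus zero and lies in a smooth projective variety $Y$ with globally generated tangent bundle, such as $\PP^r$, then the Hilbert scheme of $Y$ is reduced, normal and Cohen--Macaulay at $[C]$.
\end{enumerate}
\end{corollary}

For elliptic $n$-fold points, Stevens \cite{Ste25} proved that the base space is Gorenstein. There each base space, after the first few, is the total space of the preceding versal family, so the property propagates by flatness. In the rational case the dimension grows by two at each step, and the preceding total space accounts only for a subring of $A_n$.

We prove Theorem \ref{thm:main} by comparing $A_n$ with the $\NN^n$-graded ring
\[
R_n=\bigoplus_{a\in\NN^n}H^0\big(\Mbar_{0,n},\,\LL_1^{a_1}\otimes\cdots\otimes\LL_n^{a_n}\big),
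\]
where $\LL_i$ is the $i$-th cotangent line bundle. In Section \ref{sec:zero} we treat the degrees $a$ having a zero entry. In such a degree a marked point can be forgotten, and both rings obey the same recursion. In Section \ref{sec:all} we show that the generators and relations of $R_n$ have total degree at most $n-2$. Their degrees therefore have zero entries, and this gives $A_n\cong R_n$. Section \ref{sec:CM} applies the same reasoning to the canonical bundle to obtain the Cohen--Macaulay property. Section \ref{sec:def} returns to deformation theory.

The idea of using a dimension bound to find a point that can be forgotten comes from Witten's computation of genus zero intersection numbers by the string equation \cite{Wit}. We apply it to syzygies, which we compute by the methods of Green \cite{Gre} and Kempf \cite{Kem,Wey}. Several of our intermediate results are known. Proposition \ref{prop:vanishing} is due to Pandharipande \cite{Pan} over $\mathbb{C}$, and the formula in Proposition \ref{prop:hilbert} is due to Lee \cite{Lee}. In characteristic zero, Proposition \ref{prop:dual} is a case of Kawamata--Viehweg vanishing. Eur, Fink and Larson \cite{EFL} proved vanishing theorems of both kinds for wonderful varieties in every characteristic. We give short direct proofs of all three propositions.

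\section{Background and Notation}

We write $\NN=\{0,1,2,\dots\}$. For $a\in\NN^n$ we put $|a|=\sum a_i$, and $e_i$ is the $i$-th standard basis vector.

\subsection{Cotangent lines and the forgetting map}

The facts in this subsection are standard; see \cite{Knu,Wit}. The moduli space $\Mbar_{0,n}$ of stable genus zero curves $(C;p_1,\dots,p_n)$ is a smooth, geometrically irreducible projective variety of dimension $n-3$ over $\kk$. The line bundle $\LL_i$ has fiber $T^*_{p_i}C$. For $a\in\ZZ^n$ we write $\LL^a=\bigotimes_i\LL_i^{a_i}$.

For $n\ge4$, forgetting $p_n$ defines a map
\[
\pi:\Mbar_{0,n}\to\Mbar_{0,n-1},
\]
which is the universal curve. Its marked sections are pairwise disjoint divisors $D_1,\dots,D_{n-1}$, each of which we identify with $\Mbar_{0,n-1}$. A curve lies in $D_i$ when it has a component whose special points are exactly $p_i$, $p_n$ and one node. We put a prime on the cotangent line bundles of $\Mbar_{0,n-1}$. For $i<n$ we then have
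\begin{equation}\label{eq:standard}
\LL_i=(\pi^*\LL_i')(D_i),\qquad \OO(-D_i)|_{D_i}\cong\LL_i',\qquad R\pi_*\OO=\OO.
\end{equation}
The first identification is the evident one over the locus of smooth curves.

\subsection{Sections satisfying the Rim equations}

Let $V_i$ be the span of the differences $x_{ik}-x_{ij}$ with first index $i$. It has dimension $n-2$, and $S_n=\Sym(V_1\oplus\dots\oplus V_n)$. We grade $S_n$ by giving $V_i$ degree $e_i$. Put
\[
q_{ij}^k=(x_{ik}-x_{ij})(x_{jk}-x_{ji}).
\]
Then $I_n$ is generated by the elements $q_{ij}^k-q_{ij}^l$, which have degree $e_i+e_j$.

On a stable genus zero curve $C$ there is, for $j\ne k$, a unique section $\eta_{jk}$ of $\omega_C(p_j+p_k)$ with residue $-1$ at $p_j$ and residue $1$ at $p_k$. On each component of the chain joining $p_j$ to $p_k$ it has two simple poles and no zeros, and it vanishes on the other components. These forms exist in families and satisfy $\eta_{jk}+\eta_{kl}=\eta_{jl}$. Evaluating at $p_i$ therefore defines a linear map
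\[
\varphi:V_i\to H^0(\Mbar_{0,n},\LL_i),\qquad x_{ik}-x_{ij}\mapsto\eta_{jk}(p_i).
\]
This is the linear system of Kapranov's morphism to $\PP^{n-3}$ \cite{Kap}.

\begin{lemma}\label{lem:sections}
The sections $\varphi(V_i)$ generate $\LL_i$, and the induced homomorphism $S_n\to R_n$ vanishes on $I_n$.
\end{lemma}

\begin{proof}
By stability, the component containing $p_i$ has at least two other special points. It therefore lies on the chain joining two other marked points $p_j$ and $p_k$, and $\eta_{jk}(p_i)\ne0$.

The equations may be checked on smooth curves. Choose a coordinate $t$ that is finite at the marked points, and write $dt_i$ for $dt$ at $p_i$. Then
\begin{equation}\label{eq:interior}
\varphi(x_{ik}-x_{ij})=\frac{(p_k-p_j)\,dt_i}{(p_i-p_j)(p_i-p_k)}.
\end{equation}
It follows that $q_{ij}^k$ maps to $-dt_i\,dt_j/(p_i-p_j)^2$, which does not depend on $k$.
\end{proof}

\begin{definition}
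We write $\varphi_n:A_n\to R_n$ for the resulting homomorphism of $\NN^n$-graded rings. It is compatible with permutations of $\{1,\dots,n\}$.
\end{definition}

\subsection{The versal family}\label{sec:family}

For $n\ge4$, let $A_n^\circ\subset A_n$ be the subring consisting of the degrees with $a_n=0$. For each $i<n$, choose an index $\sigma(i)<n$ different from $i$, and put
\[
z_i=x_{in}-x_{i\sigma(i)}\in V_i .
\]
Only the Rim equations with $i,j<n$ contribute to $A_n^\circ$. Those with $k,l<n$ are the equations of $A_{n-1}$. Let $q_{ij}\in A_{n-1}$ be the common value of $q_{ij}^k$ for $k<n$. Then $A_n^\circ$ is the quotient of $A_{n-1}[z_1,\dots,z_{n-1}]$ by the relations $q_{ij}^n=q_{ij}$, that is,
\begin{equation}\label{eq:family}
(z_i+x_{i\sigma(i)}-x_{ij})(z_j+x_{j\sigma(j)}-x_{ji})=q_{ij}\qquad(1\le i<j<n).
\end{equation}
The fiber of $\Spec A_n^\circ\to B_{n-1}$ over the origin is the union of $n-1$ coordinate axes. This is Rim's versal family; see Proposition \ref{prop:versal}.

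\section{Degrees with a zero entry}\label{sec:zero}

Throughout this section $n\ge4$. We describe the part of each ring with $a_n=0$, beginning with $A_n$.

\begin{lemma}\label{lem:span}
The $A_{n-1}$-module $A_n^\circ$ is generated by $1$ and the powers $z_i^m$ with $i<n$ and $m\ge1$.
\end{lemma}

\begin{proof}
For $i\ne j$, relation \eqref{eq:family} expresses $z_iz_j$ as an $A_{n-1}$-linear combination of $z_i$, $z_j$ and $1$. A monomial involving two different variables is thus a combination of monomials of smaller degree in the $z$'s. The lemma follows by induction on that degree.
\end{proof}

By \eqref{eq:standard}, the pullback of a section of $\LL_i'$ is a section of $\LL_i$. This defines a ring homomorphism $\pi^*:R_{n-1}\to R_n$. Formula \eqref{eq:interior} shows that it is compatible with $\varphi_{n-1}$, $\varphi_n$ and the natural map $A_{n-1}\to A_n$. The next lemma is a form of the string equation.

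\begin{lemma}\label{lem:string}
For $a\in\NN^{n-1}$, the higher direct images of $\LL^{(a,0)}$ under $\pi$ vanish. Multiplication by $1$ and by the sections $\varphi(z_i)^m$ gives an isomorphism
\[
(\LL')^{a}\oplus\bigoplus_{i<n}\ \bigoplus_{m=1}^{a_i}(\LL')^{a-me_i}\ \xrightarrow{\ \sim\ }\ \pi_*\LL^{(a,0)}.
\]
\end{lemma}

\begin{proof}
Put $D=\sum a_iD_i$, so that $\LL^{(a,0)}=\pi^*(\LL')^a\otimes\OO(D)$. By the projection formula, we must show that $\OO(D)$ has no higher direct images and that the map
\begin{equation}\label{eq:split}
\OO\oplus\bigoplus_{i<n}\ \bigoplus_{m=1}^{a_i}(\LL_i')^{-m}\longrightarrow\pi_*\OO(D)
\end{equation}
is an isomorphism. We use induction on $|a|$. The case $a=0$ is part of \eqref{eq:standard}.

Suppose $a_i>0$, and consider
\[
0\to\OO(D-D_i)\to\OO(D)\to\OO(D)|_{D_i}\to0.
\]
The outer terms have no higher direct images. So neither does the middle term, and the sequence stays exact under $\pi_*$. For a curve in $D_i$, the points $p_i$ and $p_n$ lie on the same component, so $\eta_{\sigma(i)n}(p_i)\neq0$. Thus $\varphi(z_i)$ has no zeros on $D_i$. As the other $D_j$ are disjoint from $D_i$, the map
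\[
\varphi(z_i)^{a_i}:\pi^*(\LL_i')^{-a_i}\to\OO(a_iD_i)\subset\OO(D)
\]
restricts to an isomorphism on $D_i$. Hence $\pi_*\OO(D)=\pi_*\OO(D-D_i)\oplus(\LL_i')^{-a_i}$, which proves that \eqref{eq:split} is an isomorphism.
\end{proof}

\begin{prop}\label{prop:zero}
Suppose $\varphi_{n-1}$ is an isomorphism. Then $\varphi_n$ is bijective in every degree that has a zero entry. Moreover, $A_n^\circ$ is free over $A_{n-1}$ on the generators of Lemma \ref{lem:span}.
\end{prop}

\begin{proof}
By symmetry we may take the degree to be $(a,0)$. Consider
\[
(A_{n-1})_a\oplus\bigoplus_{i<n}\ \bigoplus_{m=1}^{a_i}(A_{n-1})_{a-me_i}\longrightarrow(A_n)_{(a,0)}\xrightarrow{\ \varphi_n\ }(R_n)_{(a,0)},
\]
where the first map is multiplication by $1$ and the $z_i^m$. The first map is surjective by Lemma \ref{lem:span}. The composite is bijective by Lemma \ref{lem:string} and the hypothesis. So both maps are bijective.
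\end{proof}

\section{Arbitrary degrees}\label{sec:all}

We now remove the restriction on the degree.

\begin{strategy}
Every $a\in\NN^n$ with $|a|<n$ has a zero entry. By Proposition \ref{prop:zero}, it is therefore enough to show that the $S_n$-module $R_n$ has a presentation in total degrees less than $n$. We will express its generators and relations as cohomology groups on $\Mbar_{0,n}$, which vanish above degree $n-3$.
\end{strategy}

\subsection{The Koszul complex}

Fix $n$, and write $X=\Mbar_{0,n}$, $S=S_n$ and $d=n-3$. By Lemma \ref{lem:sections} there are exact sequences of vector bundles
\begin{equation}\label{eq:kernel}
0\to K_i\to V_i\otimes\OO_X\to\LL_i\to0,
\end{equation}
where $K_i$ has rank $d$ and determinant $\LL_i^{-1}$. For $a\in\NN^n$ put $K^{[a]}=\bigotimes_i\bigwedge^{a_i}K_i$. For a line bundle $F$ on $X$, define the graded $S$-modules
\[
H^q_*(F)=\bigoplus_{a\in\NN^n}H^q(X,F\otimes\LL^a).
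\]

\begin{lemma}\label{lem:koszul}
Let $F$ be a line bundle on $X$.
\begin{enumerate}
\item If $q$ is the largest index with $H^q_*(F)\ne0$, then $H^q(X,F\otimes\LL^a)\ne0$ for some $a\in\NN^n$ with $|a|\le d-q$.
\item If $H^q_*(F)=0$ for all $q>0$, then for all $p\in\ZZ$ and $a\in\NN^n$,
\[
\Tor_p^S(H^0_*(F),\kk)_a\cong H^{|a|-p}(X,F\otimes K^{[a]}).
\]
In particular, $H^j(X,F\otimes K^{[a]})=0$ for $j>|a|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Splicing the exterior powers of \eqref{eq:kernel} gives an exact sequence of vector bundles
\[
\textstyle 0\to\bigwedge^{a_i}K_i\to\bigwedge^{a_i}V_i\otimes\OO_X\to\bigwedge^{a_i-1}V_i\otimes\LL_i\to\cdots\to\LL_i^{a_i}\to0.
\]
Omit the term $\bigwedge^{a_i}K_i$, place $\LL_i^{a_i}$ in degree $0$, and tensor the resulting $n$ complexes with each other and with $F$. We obtain a complex $\mathcal{K}^\bullet$ with
\[
\mathcal{K}^{-p}=\bigoplus_{0\le b\le a,\ |b|=p}\Big(\bigotimes_i{\textstyle\bigwedge^{b_i}}V_i\Big)\otimes F\otimes\LL^{a-b}.
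\]
Its only cohomology sheaf is $F\otimes K^{[a]}$, in degree $-|a|$. Applying $H^q(X,-)$ to its terms gives the degree $a$ part of the Koszul complex of the $S$-module $H^q_*(F)$. The hypercohomology spectral sequence therefore reads
\[
E_2^{-p,q}=\Tor_p^S(H^q_*(F),\kk)_a\ \Longrightarrow\ H^{q-p+|a|}(X,F\otimes K^{[a]}).
\]
Under the hypothesis of (2) only the row $q=0$ remains, which proves (2).

For (1), choose $a$ with $H^q(X,F\otimes\LL^a)\ne0$ and $|a|$ minimal. Then $E_2^{0,q}\ne0$. The differentials leaving this position land in positive columns, which are zero. Those arriving come from rows above $q$, which are zero as well. Hence $H^{q+|a|}(X,F\otimes K^{[a]})\neq0$, and so $q+|a|\le d$.
\end{proof}

\begin{prop}\label{prop:vanishing}
We have $H^q(\Mbar_{0,n},\LL^a)=0$ for all $q>0$ and $a\in\NN^n$.
\end{prop}

\begin{proof}
We use induction on $n$, starting from the point $\Mbar_{0,3}$. If the statement fails for $n$, then by Lemma \ref{lem:koszul}(1) it fails for some $a$ with $|a|\le n-4$. After relabeling, $a_n=0$. Lemma \ref{lem:string} then expresses $H^q(\Mbar_{0,n},\LL^a)$ as a direct sum of groups $H^q(\Mbar_{0,n-1},(\LL')^b)$ with $b\in\NN^{n-1}$. These vanish by induction, a contradiction.
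\end{proof}

\subsection{Identifying the two rings}

\begin{thm}\label{thm:iso}
The map $\varphi_n:A_n\to R_n$ is an isomorphism for every $n\ge3$.
\end{thm}

\begin{proof}
For $n=3$, both rings are polynomial rings on generators of degrees $e_1,e_2,e_3$, and $\varphi_3$ matches these generators by Lemma \ref{lem:sections}. Let $n\ge4$, and assume that $\varphi_{n-1}$ is an isomorphism. Proposition \ref{prop:vanishing} and Lemma \ref{lem:koszul}(2) give
\begin{equation}\label{eq:tor}
\Tor_p^S(R_n,\kk)_a\cong H^{|a|-p}(X,K^{[a]}),
\end{equation}
and this is zero when $|a|>n-3+p$.

Taking $p=0$, we find that $R_n$ is generated over $S$ in degrees with $|a|\le n-3$. These degrees have zero entries, so the generators lie in the image of $\varphi_n$ by Proposition \ref{prop:zero}. Thus $R_n=S/J$ for a homogeneous ideal $J\supseteq I_n$.

Taking $p=1$, we find that $J$ is generated in degrees with $|a|\le n-2$. These also have zero entries, so $J_a=(I_n)_a$ in each of them by Proposition \ref{prop:zero}. Hence $J=I_n$.
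\end{proof}

\begin{prop}\label{prop:hilbert}
The multigraded Hilbert series of $A_n\cong R_n$ is
\[
G_n=\prod_{i=1}^n\frac1{1-t_i}\cdot\Big(1+\sum_{i=1}^n\frac{t_i}{1-t_i}\Big)^{n-3}.
\]
\end{prop}

\begin{proof}
The case $n=3$ is clear, so let $n\ge4$. By Proposition \ref{prop:vanishing}, we have $\dim(R_n)_a=\chi(X,\LL^a)$, which is a polynomial in $a$ of total degree at most $n-3$. The coefficient of $t^a$ in $G_n$ is a linear combination of the products $\prod_i\binom{a_i}{b_i}$ with $|b|\le n-3$, so it is also such a polynomial.

We have $G_n|_{t_n=0}=G_{n-1}\cdot\big(1+\sum_{i<n}t_i/(1-t_i)\big)$. By Lemma \ref{lem:string} and induction, the two polynomials agree when $a_n=0$. By symmetry their difference is divisible by $a_1\cdots a_n$. It has degree less than $n$, so it is zero.
\end{proof}

\begin{remark}
The Rim equations have integer coefficients, and $G_n$ does not depend on $\kk$. So each graded piece of the ring they define over $\ZZ$ is a free abelian group, and that ring is flat over $\ZZ$.
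\end{remark}

\section{The Cohen--Macaulay property}\label{sec:CM}

We keep the notation of Section \ref{sec:all}. To bound the projective dimension of $A_n$ by means of \eqref{eq:tor}, we need a second vanishing statement.

\begin{prop}\label{prop:dual}
For every nonzero $a\in\NN^n$, we have $H^j(X,\LL^{-a})=0$ for $j<n-3$. Equivalently, $H^q(X,\omega_X\otimes\LL^a)=0$ for $q>0$.
\end{prop}

\begin{proof}
The equivalence is Serre duality. We use induction on $n$, and there is nothing to prove for $n=3$.

\textbf{Case 1.} The degree has a zero entry. After relabeling, write it as $(a,0)$, where $a\in\NN^{n-1}$ and $a_1>0$. Put $N=\pi^*(\LL')^{-a}$, so that $\LL^{-(a,0)}=N(-\sum a_iD_i)$. Since $R\pi_*\OO=\OO$ and $D_1$ is a section, restriction from $N$ to $N|_{D_1}$ is an isomorphism on cohomology. Hence $N(-D_1)$ has no cohomology.

We pass from $D_1$ to $\sum a_iD_i$ by adding one section at a time. Suppose that $D=\sum m_iD_i$ satisfies $H^j(X,N(-D))=0$ for $j<n-3$, and that $m_i<a_i$ for some $i$. By \eqref{eq:standard} there is an exact sequence
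\[
0\to N(-D-D_i)\to N(-D)\to(\LL')^{-(a-m_ie_i)}\to0,
\]
whose last term is supported on $D_i$. The vector $a-m_ie_i$ is nonzero and lies in $\NN^{n-1}$. By induction, the last term has no cohomology in degrees less than $n-4$. So $N(-D-D_i)$ has none in degrees less than $n-3$, as required.

\textbf{Case 2.} The degree $a$ is arbitrary. We may assume $a_1>0$, so it suffices to show that $F=\omega_X\otimes\LL_1$ has $H^q_*(F)=0$ for $q>0$. If not, Lemma \ref{lem:koszul}(1) gives $q>0$ and $b\in\NN^n$ with $|b|\le n-4$ such that $H^q(X,\omega_X\otimes\LL^{b+e_1})\ne0$. But $b+e_1$ is nonzero and has a zero entry, contradicting Case 1.
\end{proof}

All the ingredients of the main theorem are now in place.

\begin{MainThm}
The ideal $I_n$ is prime, and $B_n$ is a normal Cohen--Macaulay variety of dimension $2n-3$, with Hilbert series $(1+(n-1)t)^{n-3}/(1-t)^{2n-3}$. In characteristic zero it has rational singularities.
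\end{MainThm}

\begin{proof}
Let $T$ be the total space of $\LL_1^{-1}\oplus\dots\oplus\LL_n^{-1}$ over $X$. It is smooth and irreducible, and its ring of global functions is $R_n$. By Theorem \ref{thm:iso}, $A_n$ is therefore a normal domain. Setting every $t_i=t$ in Proposition \ref{prop:hilbert} gives the stated Hilbert series, and hence the dimension.

Next we bound the projective dimension. By \eqref{eq:tor} we need only consider degrees $a$ with every $a_i\le d$, since otherwise $K^{[a]}=0$. Put $a^*=(d-a_1,\dots,d-a_n)$ and $F=\omega_X\otimes\LL_1\otimes\dots\otimes\LL_n$. The dual of $\bigwedge^{a_i}K_i$ is $\bigwedge^{d-a_i}K_i\otimes\LL_i$, so Serre duality turns \eqref{eq:tor} into
\[
\Tor_p^S(A_n,\kk)_a^\vee\cong H^{d-|a|+p}(X,F\otimes K^{[a^*]}).
\]
By Proposition \ref{prop:dual}, Lemma \ref{lem:koszul}(2) applies to $F$. The right side therefore vanishes when $d-|a|+p>|a^*|=nd-|a|$, that is, when $p>(n-1)(n-3)$. The Auslander--Buchsbaum formula now gives
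\[
\operatorname{depth}A_n\ge n(n-2)-(n-1)(n-3)=2n-3,
\]
so $A_n$ is Cohen--Macaulay.

Finally, consider the natural map $\rho:T\to B_n$. Since $V_i$ generates $\LL_i$, the space $T$ is closed in $X\times\Spec S$, so $\rho$ is proper. By \eqref{eq:interior}, the ratio of the images of $x_{ik}-x_{ij}$ and $x_{il}-x_{ij}$ is a cross-ratio of $p_i,p_j,p_k,p_l$. These cross-ratios generate the function field of $X$. Together with one nonzero section from each $V_i$, they generate that of $T$. Thus $\rho$ is birational. Proposition \ref{prop:vanishing} says that $R^q\rho_*\OO_T=0$ for $q>0$, which proves the last assertion.
\end{proof}

\section{Deformations of curves}\label{sec:def}

The following proposition is classical; see \cite{Ste93,dJvS,Pol}. We include a proof to make clear that it holds in every characteristic.

\begin{prop}\label{prop:versal}
The family $\Spec A_{n+1}^\circ\to B_n$, completed at the origin, is a versal deformation of the rational $n$-fold point.
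\end{prop}

\begin{proof}
The family is flat by Proposition \ref{prop:zero} and Theorem \ref{thm:iso}. Put $O_0=\kk[[y_1,\dots,y_n]]/(y_iy_j)$, and let $O$ be a deformation of $O_0$ over a local Artinian $\kk$-algebra $(\Lambda,\mm)$ with residue field $\kk$. Choose lifts $y_i\in O$ of the coordinates. By flatness, every element of $O$ has a unique expansion $c+\sum_if_i(y_i)$, where $c\in\Lambda$ and each $f_i$ is a power series over $\Lambda$ without constant term. Call the lifts \textbf{standard} if
\begin{equation}\label{eq:standardlift}
(y_i-x_{ij})(y_j-x_{ji})=c_{ij}\qquad(i\ne j)
\end{equation}
for some $x_{ij},c_{ij}\in\mm$.

For standard lifts, comparing the coefficients of $y_k$ in $(y_iy_j)y_k$ and $(y_iy_k)y_j$ gives
\[
c_{ij}=(x_{ik}-x_{ij})(x_{jk}-x_{ji}).
\]
So the $x_{ij}$ satisfy \eqref{eq:rim} and define a map $A_n\to\Lambda$. Sending $x_{i,n+1}-x_{ij}$ to $y_i-x_{ij}$ identifies the induced deformation with $O$, because both are flat and they agree modulo $\mm$. Conversely, the coordinates $z_i$ of an induced deformation are standard lifts, by \eqref{eq:family}. It thus suffices to show that standard lifts over $\Lambda/(\epsilon)$ extend to standard lifts over $\Lambda$ whenever $\epsilon\in\mm$ is nonzero and $\epsilon\mm=0$.

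Extend $y_i$, $x_{ij}$ and $c_{ij}$ arbitrarily. Then \eqref{eq:standardlift} holds with an added term $\epsilon g_{ij}$ on the right, where $g_{ij}=g_{ji}\in O_0$. Expanding $y_iy_jy_k$ in the same two ways shows that $y_kg_{ij}-y_jg_{ik}$ has no terms of degree two or more. So $g_{ij}$ involves no $y_k$ with $k\ne i,j$. After absorbing its constant and linear terms into $c_{ij}$, $x_{ij}$ and $x_{ji}$, we may write
\[
g_{ij}=y_i\,u_{ij}(y_i)+y_j\,u_{ji}(y_j),\qquad u_{ij}(0)=u_{ji}(0)=0.
\]
Replacing each $y_j$ by $y_j-\epsilon\sum_{i\ne j}u_{ij}(y_i)$ removes every $g_{ij}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curves}]
First suppose that $C$ has arithmetic genus zero, and let $\nu:C^+\to C$ be its seminormalization. The curve $C^+$ is connected and reduced, so $H^0(\nu_*\OO_{C^+}/\OO_C)$ injects into $H^1(\OO_C)=0$. This quotient has finite support, so it vanishes and $C$ is seminormal.

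Now let $C$ be any seminormal curve. Its singularities are nodes and rational $n_s$-fold points for various $n_s\ge3$ \cite{Dav}. Since $C$ is a reduced curve, the map from $\Def(C)$ to the product of the deformation functors of its singularities is smooth \cite{Stacks}. A node has a smooth versal base. By Proposition \ref{prop:versal}, the versal deformation ring of $C$ and the completed local ring of $\prod_sB_{n_s}$ at the origin therefore become isomorphic after adjoining power series variables to each. The product is normal and Cohen--Macaulay by Theorem \ref{thm:main}. For excellent local rings, neither property is affected by completing or by adjoining power series variables. This proves (1).

In (2), the bundle $T_Y|_C$ is globally generated and $H^1(\OO_C)=0$, so $H^1(C,T_Y|_C)=0$. There is then no obstruction to extending the embedding in $Y$ along an infinitesimal deformation of $C$. The map from the local Hilbert functor to $\Def(C)$ is therefore smooth, and (2) follows from (1).
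\end{proof}

\end{document}
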